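\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoremOne}{Theorem 1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}

\title[Twisted group algebras of Dade's groups]{The twisted group ring
isomorphism problem for Dade's groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dade constructed pairs of non-isomorphic groups of order $p^3q^6$ which
no group algebra over a field can tell apart. Margolis and Schnabel
proved that, when $p=2$, twisted group algebras tell them apart over
infinitely many finite fields. We give a short and elementary proof of
this theorem. It works for all $p$ and for every finite field of
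characteristic $q$, and it uses no computation of cohomology groups,
characters or Wedderburn decompositions.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The group ring isomorphism problem concerns the extent to which a finite
group can be recovered from its group ring. Margolis and Schnabel
\cite{MS1} introduced a variant, the twisted group ring isomorphism
problem, in which all the twisted group rings of the group may be used.

Let $F$ be a field, $G$ a finite group and $\alpha\in Z^2(G,F^*)$, the
action on $F^*$ being trivial. The twisted group algebra $F^\alpha G$ is
the $F$-algebra with basis $\{u_g\}_{g\in G}$ and multiplication
\[
u_gu_h=\alpha(g,h)u_{gh}.
\]
Cohomologous cocycles give isomorphic algebras. The problem is to decide
which groups are related in the following sense.

\begin{definition}
Two finite groups satisfy $G\sim_F H$ if there is an isomorphism
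$\psi\colon H^2(G,F^*)\to H^2(H,F^*)$ such that $F^\alpha G$ and
$F^{\psi(\alpha)}H$ are isomorphic as rings for every class $[\alpha]$.
\end{definition}

A natural test case is Dade's example \cite{Dade}. For primes $p,q$ with
$q\equiv1\bmod p^2$, it consists of non-isomorphic groups $G$ and $H$ of
order $p^3q^6$ with $FG\cong FH$ for all fields $F$. The main theorem of
\cite{MS2}, Theorem~1 there, says that if these groups have even order,
then $G\not\sim_FH$ for infinitely many fields $F$. Its proof determines
the second cohomology groups, constructs Yamazaki covers of $G$ and $H$,
and studies the characters of these covers case by case, over finite
fields of characteristic different from $p$ and $q$. Later the same
authors proved $G\not\sim_\Q H$ for all $p$ \cite[Theorem~3]{MS3}. That
proof rests on a decomposition theorem for twisted group algebras and on
a norm condition, verified over local fields, which separates the two
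non-abelian groups of order $q^3$.

Both proofs deal with semisimple algebras. We show that the matter is
much easier in characteristic $q$.

\begin{TheoremOne}
Let $G$ and $H$ be the groups of order $p^3q^6$ from Dade's example,
where $p$ may be even or odd, and let $F$ be a finite field of
characteristic $q$. Then some twisted group algebra of $H$ over $F$ is
not isomorphic, as a ring, to any twisted group algebra of $G$ over $F$.
In particular $G\not\sim_FH$ for the infinitely many fields
$F=\F_q,\F_{q^2},\F_{q^3},\ldots$
\end{TheoremOne}

This contains \cite[Theorem~1]{MS2}, and the fields are again finite.
They are not the fields used in \cite{MS2} or \cite{MS3}, and we make no
claim about the semisimple case. For odd $p$ we know of no earlier result
separating Dade's groups over a finite field.

The idea is that $H$ has a quotient which contains an element of order
$q^2$ and maps onto $C_{p^2}$, while $G$ has none. A twist turns this
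quotient of $H$ into a local ring whose residue field has degree $p^2$
over $F$, and such a ring remembers both properties.

Twisting the generator of order $p^2$ in order to create a field
extension already occurs in \cite[Section~5]{MS2}, and the difference
between the two groups of order $q^3$ is also what drives the proof in
\cite{MS3}. The additivity of the $q$-power map modulo commutators goes
back to Brauer, see \cite[Section~2.3]{Passman}. K\"ulshammer \cite{Kul}
used this map to read off the exponent of a Sylow subgroup from a modular
group algebra, and Lemma~\ref{lem:trace} adapts his idea to twisted group
algebras.

Section~\ref{pre} contains this lemma, with a full proof. In
Section~\ref{Dade} we recall Dade's groups and prove Theorem~1.

\section{Preliminaries}\label{pre}

From now on $F$ is a finite field of characteristic $q$. We write $R^*$
for the unit group of a ring $R$ and $C_n$ for a cyclic group of order
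$n$. Cocycles are taken normalized, so that $u_1=1$. We use the standard
facts that the multiplicative group of a finite field is cyclic and that
the augmentation ideal of $FQ$ is nilpotent when $Q$ is a finite
$q$-group.

\begin{lemma}\label{lem:trace}
Let $B=F^\beta K$, where $K$ is a finite group. Assume that $K$ has an
element $\sigma$ of order $q^2$ such that $\beta$ takes the value $1$ on
$\langle\sigma\rangle\times\langle\sigma\rangle$. If a subgroup $E$ of
$B^*$ generates $B$ as an additive group, then $E$ contains an element of
order $q^2$.
\end{lemma}

\begin{proof}
For $x\in B$ let $t(x)\in F$ be the coefficient of $u_1$ in $x$. As
$u_{g^{-1}}$ is a scalar multiple of $u_g^{-1}$, it commutes with $u_g$,
and so $t(xy)=t(yx)$ for all $x,y\in B$. It follows that the map
\[
t_k\colon B\to F,\qquad t_k(x)=t\bigl(x^{q^k}\bigr),
\]
is additive for each $k\geq1$. Indeed, expand $(x+y)^{q^k}$ as the sum of
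all words of length $q^k$ in $x$ and $y$. Then $t$ is constant on each
orbit of words under cyclic rotation, and apart from the two constant
words every orbit has size divisible by $q$.

Suppose that the finite group $E$ has no element of order $q^2$. Then its
exponent divides $qn$ for some $n$ prime to $q$. Choose $m\geq1$ with
$q^m\equiv1\bmod n$. Then $x^{q^{m+1}}=x^q$ for all $x\in E$. So the
additive maps $t_{m+1}$ and $t_1$ agree on $E$, and hence on $B$. But
\[
t_{m+1}(u_\sigma)=t(1)=1\qquad\text{and}\qquad
t_1(u_\sigma)=t(u_{\sigma^q})=0. \qedhere
\]
\end{proof}

\section{The Dade example}\label{Dade}

We keep the notation of \cite[Section~5]{MS2}. Let $p,q$ be primes with
$q\equiv1\bmod p^2$ and let $w$ be an integer of multiplicative order $p$
modulo $q^2$. Note that $w\not\equiv1\bmod q$, since otherwise
$w^q\equiv1\bmod q^2$. The two non-abelian groups of order $q^3$ are
\begin{align*}
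Q_1&=(\langle\tau_1\rangle\times\langle\sigma_1\rangle)\rtimes
\langle\rho_1\rangle\cong(C_q\times C_q)\rtimes C_q,
&&\tau_1^{\rho_1}=\tau_1,\quad\sigma_1^{\rho_1}=\tau_1\sigma_1,\\
Q_2&=\langle\sigma_2\rangle\rtimes\langle\rho_2\rangle
\cong C_{q^2}\rtimes C_q,
&&\sigma_2^{\rho_2}=\sigma_2^{1+q}.
\end{align*}
As $q$ is odd, $Q_1$ has exponent $q$. Let
$\langle\pi_1\rangle\cong C_{p^2}$ and $\langle\pi_2\rangle\cong C_p$.
Each $\pi_j$ acts on each $Q_i$ by fixing $\rho_i$ and raising $\sigma_i$
(and $\tau_1$, if $i=1$) to the $w$-th power. Dade's groups are
\[
G=(Q_1\rtimes\langle\pi_1\rangle)\times(Q_2\rtimes\langle\pi_2\rangle),
\qquad
H=(Q_1\rtimes\langle\pi_2\rangle)\times(Q_2\rtimes\langle\pi_1\rangle).
\]

\subsection{The quotients of $G$}

\begin{lemma}\label{lem:G}
Let $\bar G$ be a quotient of $G$ with a normal $q$-subgroup $N$ such
that $\bar G/N$ is cyclic, of order prime to $q$ and at least $p^2$. Then
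$\bar G$ has no element of order $q^2$.
\end{lemma}

\begin{proof}
Write $G=Q\rtimes P$ with $Q=Q_1\times Q_2$ and
$P=\langle\pi_1\rangle\times\langle\pi_2\rangle$, and denote images in
$\bar G$ by bars. As $N$ is the unique Sylow $q$-subgroup of $\bar G$, we
have $N=\bar Q$ and $\bar P\cong\bar G/N$. So $\bar P$ is a cyclic
$p$-group of order at least $p^2$. One of $\bar\pi_1,\bar\pi_2$ therefore
generates it, and this must be $\bar\pi_1$ because $\pi_2^p=1$. Hence
$\bar\pi_2$ is a power of $\bar\pi_1$. In $G$ the element $\pi_1$
commutes with $\sigma_2$, so
\[
\bar\sigma_2=\bar\sigma_2^{\,\bar\pi_2}=\bar\sigma_2^{\,w}.
\]
Since $w\not\equiv1\bmod q$, we get $\bar\sigma_2=1$. Thus $N$ is a
quotient of $Q/\langle\sigma_2\rangle\cong Q_1\times C_q$, which has
exponent $q$.
\end{proof}

\subsection{A twisted group algebra of $H$}

Let $r=|F|$, so that $p^2$ divides $r-1$. Take a generator $\mu$ of $F^*$
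and put $L=F(\lambda)$, where $\lambda^{p^2}=\mu$. The automorphism
$x\mapsto x^r$ of $L$ over $F$ multiplies $\lambda$ by $\mu^{(r-1)/p^2}$,
an element of order $p^2$ in $F^*$. So $\lambda$ has $p^2$ conjugates and
$[L:F]=p^2$.

Let $K=Q_2\rtimes\langle\pi_1\rangle$ be the second direct factor of $H$.
For $g,h\in Q_2$ and $0\leq i,j<p^2$ set
\[
\beta(g\pi_1^i,h\pi_1^j)=
\begin{cases}
1&\text{if } i+j<p^2,\\
\mu&\text{if } i+j\geq p^2.
\end{cases}
\]
This is the inflation to $K$ of the usual cocycle of
$\langle\pi_1\rangle$ with $u_{\pi_1}^{p^2}=\mu$. Put $B=F^\beta K$. We
also write $\beta$ for the inflation to $H$, so that the projection
$H\to K$ induces a surjective ring homomorphism $F^\beta H\to B$.

\begin{lemma}\label{lem:B}
There is a surjective $F$-algebra homomorphism
$\varepsilon\colon B\to L$ such that the kernel of
$\varepsilon\colon B^*\to L^*$ is a $q$-group.
\end{lemma}

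\begin{proof}
By the definition of $\beta$, the linear map with
$\varepsilon(u_{g\pi_1^i})=\lambda^i$, for $g\in Q_2$ and $0\leq i<p^2$,
is multiplicative, and it is clearly surjective. Since $\beta$ is trivial
on $Q_2$, we may view $FQ_2$ as a subalgebra of $B$. Let $I$ be its
augmentation ideal. The powers $1,\lambda,\ldots,\lambda^{p^2-1}$ are
linearly independent over $F$, so
$\ker\varepsilon=\bigoplus_{i=0}^{p^2-1}Iu_{\pi_1}^i$. This ideal is
nilpotent, because $I$ is nilpotent and is normalized by $u_{\pi_1}$.
Hence for $x\in\ker\varepsilon$ and large $k$ we have
$(1+x)^{q^k}=1+x^{q^k}=1$.
\end{proof}

\subsection{Proof of Theorem 1}

Suppose that $F^\alpha G\cong F^\beta H$ as rings for some
$\alpha\in Z^2(G,F^*)$. Then there is a surjective ring homomorphism
$\theta\colon F^\alpha G\to B$, which we do not assume to be $F$-linear.
Consider the subgroups
\[
E=\{\theta(au_g)\mid a\in F^*,\ g\in G\}
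\qquad\text{and}\qquad Z=\theta(F^*)
\]
of $B^*$. The group $E$ generates $B$ additively, $Z$ is a central
subgroup of $E$ of order prime to $q$, and $g\mapsto\theta(u_g)Z$ is a
surjective homomorphism $G\to E/Z$.

The subfield $\varepsilon(\theta(F))$ of $L$ has $r$ elements, so it
equals $F$ and $\varepsilon(Z)=F^*$. Thus $\varepsilon$ induces a
surjection
\[
E/Z\longrightarrow\varepsilon(E)/F^*,
\]
whose kernel is a $q$-group by Lemma~\ref{lem:B}. The group
$\varepsilon(E)/F^*$ is cyclic of order prime to $q$, as it is a subgroup
of $L^*/F^*$. Its order is at least $[L:F]=p^2$, since $\varepsilon(E)$
spans $L$ and each coset of $F^*$ spans only a line over $F$. By
Lemma~\ref{lem:G}, the group $E/Z$ has no element of order $q^2$. As
$|Z|$ is prime to $q$, neither has $E$. This contradicts
Lemma~\ref{lem:trace}, applied to $B=F^\beta K$ with $\sigma=\sigma_2$.

Therefore $F^\beta H$ is isomorphic to no twisted group algebra of $G$
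over $F$, and in particular $G\not\sim_FH$. \qed

\begin{remark}
It is observed in \cite[Remark~5.8]{MS2} that Dade's proof of
$FG\cong FH$ in characteristic $q$ does not seem to extend to twisted
group algebras. By Theorem~1 the twisted statement is in fact false over
every finite field of that characteristic.
\end{remark}

\begin{thebibliography}{MS20b}

\bibitem[Dad71]{Dade}
E.~C. Dade, \emph{Deux groupes finis distincts ayant la m\^eme alg\`ebre
de groupe sur tout corps}, Math. Z. \textbf{119} (1971), 345--348.

\bibitem[K\"ul82]{Kul}
B.~K\"ulshammer, \emph{Bemerkungen \"uber die Gruppenalgebra als
symmetrische Algebra.~II}, J. Algebra \textbf{75} (1982), 59--69.

\bibitem[MS18]{MS1}
L.~Margolis and O.~Schnabel, \emph{Twisted group ring isomorphism
problem}, Q. J. Math. \textbf{69} (2018), no.~4, 1195--1219.

\bibitem[MS20a]{MS2}
L.~Margolis and O.~Schnabel, \emph{The twisted group ring isomorphism
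problem over fields}, Israel J. Math. \textbf{238} (2020), 209--242,
arXiv:1902.04281.

\bibitem[MS20b]{MS3}
L.~Margolis and O.~Schnabel, \emph{Twisted group ring isomorphism problem
and infinite cohomology groups}, arXiv:2011.10129 (2020).

\bibitem[Pas77]{Passman}
D.~S. Passman, \emph{The algebraic structure of group rings},
Wiley-Interscience, New York, 1977.

\end{thebibliography}

\end{document}
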